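\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cost}{cost}
\newcommand{\AC}{\mathbf{AC}^0}
\newcommand{\NC}{\mathbf{NC}^0}
\newcommand{\eps}{\varepsilon}

\title{Sampling and Certifying Permutation Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a decision forest of depth $d$, each output symbol is found by $d$ adaptive queries to the input bits. We determine, up to a polylogarithmic factor, the depth needed to sample a uniform element of an \emph{arbitrary} permutation group $G\le S_n$. The answer is a group-theoretic parameter $\lambda$: the largest product of $\log|G:N|$ and the weighted fraction of points that every element outside a normal subgroup $N$ must move. A switching network of depth $O(\lambda\log^3 n)$ achieves error $1/n$, while every forest of depth $d$ has error at least $1-4\cdot2^{-\lambda/(2d)}$. The same parameter governs $\AC$: at depth $h$, the logarithm of the optimal size is $\lambda^{1/(h-1)}$ up to polylogarithmic factors. Thus the obstruction that Lovett and Viola found for good codes is the only obstruction to sampling a group.

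Our second result concerns proof systems, that is, functions whose image is exactly $G$. Their optimal decision depth is also $\lambda$ up to a polylogarithmic factor. For linear codes we show that nonlinear local proof systems are no better than linear ones, and that a code has a quasipolynomial-size $\AC$ sampler if and only if it has a generator matrix with polylogarithmic column weights.
\end{abstract}

\section{Introduction}

The complexity of sampling, as formulated by Viola~\cite{Vio12}, asks which distributions a weak circuit can approximate when it is fed uniform bits. Three examples have shaped the area. A random string of even parity can be produced with two queries per output bit. A random permutation can be produced in $\AC$~\cite{Vio12}, and even by a shallow switching network~\cite{Czu15}. A random word of a good error-correcting code cannot be produced in $\AC$~\cite{LV12,BIL12}.

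Most results treat one target at a time. The main exception is the classification of the uniform symmetric distributions samplable in $\NC$, conjectured by Filmus, Leigh, Riazanov and Sokolov~\cite{FLRS23} and proved by Kane, Ostuni and Wu~\cite{KOW25}. At the level of $\AC$ symmetric targets are all easy, and we know of no comparable classification for a broad family that contains both easy and hard targets. Two basic questions arise. Is resembling a good code the only reason for a structured distribution to be hard? And are switching networks, which \cite{FLRS23} single out as the only available construction of shallow samplers for slices, the best one can do?

The three examples above, with the code taken to be linear, are uniform distributions over \emph{groups}. We answer both questions positively, up to polylogarithmic factors, for all permutation groups.

We write $g\in S_n$ as the string $(1^g,\dots,n^g)$ and let $\supp(g)$ be the set of points it moves. A \emph{weight} is a probability distribution $w$ on $[n]$, and $\|g\|_w:=w(\supp(g))$. A weight is \emph{invariant} under $G$ if it is constant on each orbit.

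\begin{definition}\label{def:lambda}
For a nontrivial group $G\le S_n$, let
\[
\lambda(G):=\max_{w,N}\ \log|G:N|\cdot\min_{g\in G\setminus N}\|g\|_w,
\]
where $w$ ranges over invariant weights and $N$ over proper normal subgroups of $G$.
\end{definition}

The cosets of $N$ behave like the words of a code, and $\lambda$ is the best product of dimension and relative distance obtainable in this way. A linear code $V\le\mathbb F_2^n$ is a permutation group on $[n]\times\mathbb F_2$, where $v$ acts by $(i,a)\mapsto(i,a+v_i)$. We have $\lambda\le2$ for the even-parity code, $\lambda=\Theta(\log n)$ for $S_n$, and $\lambda=\Theta(n)$ for a good linear code.

\paragraph{Quantum separations.} Shallow quantum circuits can sample distributions that $\NC$ cannot~\cite{GKMOW26}. For groups there is little room for such an advantage. We show that a quantum sampler for $G$ needs light cones of size $\Omega(\lambda/\log n)$, which classical decision forests match up to a polylogarithmic factor. For linear codes, quantum circuits save at most an additive $O(\log\log n)$ in depth.

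\paragraph{Local certificates.} A proof system only has to match the support of the target. For symmetric languages this task can behave quite differently from sampling~\cite{FLRS23}. For groups the two tasks turn out to have essentially the same complexity.

\subsection{Sampling Groups}

Let $\bm U_G$ be uniform over $G$. The \emph{error} of a sampler $f\colon\{0,1\}^m\to[n]^n$ is the statistical distance between $\bm U_G$ and its output on a uniform input. The input length $m$ is unrestricted. Throughout, $G\le S_n$ is nontrivial and $\lambda=\lambda(G)$.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item For every $\eps\in(0,1/2)$, there is a sampler for $\bm U_G$ with error at most $\eps$ and decision depth $O(\lambda\log^2n\log(n/\eps))$. It is a switching network over $G$, and its image is exactly $G$.
\item Every sampler of decision depth $d\ge1$ has error at least $1-4\cdot2^{-\lambda/(2d)}$.
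\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ac0}
Fix $h\ge2$.
\begin{enumerate}
\item Some depth-$h$ $\AC$ circuit of size $\exp(O(\lambda^{1/(h-1)}\log^4n))$ samples $\bm U_G$ with error at most $1/n$.
\item There is $c>0$, depending only on $h$, such that for every integer $t\ge1$, a depth-$h$ circuit of size $S$ with $(\log S)^{h-1}\le c\lambda/(t^2\log n)$ has error at least $1-8n^22^{-t}$.
\end{enumerate}
\end{theorem}

The lower bounds adapt the method of \cite{LV12,BIL12} to cosets and weights. The main contribution is that they can be matched for every group. Together with Theorem~\ref{thm:cert} below, this gives a classification.

\begin{corollary}\label{cor:dichotomy}
The following are equivalent for a family of nontrivial groups $G_n\le S_n$.
\begin{enumerate}
\item $\lambda(G_n)\le\log^{O(1)}n$.
\item Quasipolynomial-size $\AC$ circuits sample $G_n$ with error at most $1-2^{-\log^{O(1)}n}$.
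\item Switching networks of polylogarithmic depth sample $G_n$ with error at most $1/n$.
\item $G_n$ is the image of a decision forest of polylogarithmic depth.
\end{enumerate}
\end{corollary}

For example, all primitive groups satisfy these conditions (Proposition~\ref{prop:primitive}). Our samplers are nonuniform. For nonsolvable groups, the upper bounds rely on consequences of the classification of finite simple groups.

\subsubsection{Technique for Proving Theorem~\ref{thm:main}}

As a warm-up, take a linear code of dimension $k$ and fix a weight. Build a basis greedily, always adding a lightest vector outside the current span. When the span has codimension $s$, this vector has weight at most $\lambda/s$. The whole basis therefore has weight $O(\lambda\log k)$. By the minimax theorem, some distribution over bases uses every coordinate $O(\lambda\log k)$ times on average, and matroid rounding turns it into a single basis. Knauer~\cite{Kna26} uses this combination of duality and rounding for cycle spaces of graphs.

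In a general group both halves of the argument break. Light generators need not produce a uniform element quickly, since a subgroup may only be reachable through long words. Also, there is no matroid in which to average and round. We use two ideas to repair this.

\emph{Commutators.} If $a$ is light, then so is $[x,a]$ for \emph{every} $x$. This lets us descend through a normal series whose terms are all generated by light elements, with no growth in weight along the way. The outcome is a chain of subgroups with light transversals.

\emph{Log-Sobolev inequalities.} We replace bases by measures on $G$ that satisfy a log-Sobolev inequality. These form a convex set, so minimax applies. A chain of subgroups yields such a measure. In place of rounding, we draw the gates of a network independently from the measure, and show that the entropy deficit decays geometrically.

\subsection{Local Proof Systems}

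Following \cite{BDK13,KLMS16}, a \emph{proof system} for a set is a function whose image is that set. For a linear code $V$, let $\sigma(V)$ be the least $d$ such that $V$ has a basis in which each coordinate is nonzero in at most $d$ vectors. Such a basis gives a $d$-local linear sampler with no error.

\begin{theorem}\label{thm:cert}\leavevmode
\begin{enumerate}
\item The least decision depth of a proof system for $G$ lies between $\lambda$ and $O(\lambda\log^3n)$.
\item The least locality of a proof system for a nonzero linear code $V\le\mathbb F_2^n$ is exactly $\sigma(V)$, and $\lambda(V)\le\sigma(V)\le O(\lambda(V)\log n)$.
\end{enumerate}
\end{theorem}

With Corollary~\ref{cor:dichotomy}, this is a converse to the Lovett--Viola theorem: a linear code is samplable in quasipolynomial-size $\AC$ if and only if $\sigma(V)$ is polylogarithmic.

\subsection{Switching Networks}

A \emph{switching network over $G$} is a sequence of gates $g_1,\dots,g_M\in G$. On input $b\in\{0,1\}^M$ it outputs $g_1^{b_1}\cdots g_M^{b_M}$. To find the image of a point we follow it through the network, and read $b_t$ only if $g_t$ moves its current position. The \emph{depth} is the largest number of bits read, over all points and inputs. A network of depth $d$ is thus a decision forest of depth $d$, as in \cite[Lemma~6.4]{Vio12}. A classical network with $d$ layers of disjoint transpositions is a special case; our networks need not be layered.

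Products of this form go back to Erd\H{o}s and R\'enyi~\cite{ER65}. For $G=S_n$, networks of depth $O(\log n)$ are now known~\cite{Ope26,Mir26}, which is better than our general bound gives in that case.

Our last result converts any sampler directly into a network. It loses a single logarithm and uses no structure theory. The \emph{influence} of an output $f_i$ is $\sum_j\Pr[f_i(\bm u)\ne f_i(\bm u\oplus e_j)]$, which is at most its decision depth.

\begin{theorem}\label{thm:universal}
Suppose that $\bm U_G$ has a sampler with error at most $1/4$ whose outputs have influence at most $I$. Then for every $\eps\in(0,1/2)$, some switching network over $G$ of depth $O((I+1)\log(n/\eps))$ has error at most $\eps$.
\end{theorem}

\subsection{Further Research}

The table collects our bounds, with sampling error $1/3$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
Measure & Lower bound & Upper bound\\\hline
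Depth of a forest or switching network & $\lambda/6$ & $O(\lambda\log^3n)$\\
Logarithm of depth-$h$ circuit size & $\Omega((\lambda/\log^3n)^{1/(h-1)})$ & $O(\lambda^{1/(h-1)}\log^4n)$\\
Decision depth of a proof system & $\lambda$ & $O(\lambda\log^3n)$\\
Locality of a sampler for a linear code & $\lambda/6$ & $O(\lambda\log n)$
\end{tabular}
\end{center}
We leave the following questions open.
\begin{itemize}
\item Is depth $O(\lambda\log n)$ always enough for constant error?
\item Which groups have \emph{nonadaptive} samplers of polylogarithmic locality? The answer is not given by $\lambda$, since $S_n$ needs locality $n^{\Omega(1)}$~\cite{AGMRS25}.
\item Which orbits of strings under permutation groups are samplable in $\AC$? A sampler for a group samples all its orbits, but an orbit can be easier than the group.
\end{itemize}

\section{Notation and Tools}

Random variables are in boldface, $\log$ is base $2$, and $\Delta$ is statistical distance. Permutations act on the right. We write $[x,y]=x^{-1}y^{-1}xy$, and $H'$ for the commutator subgroup of $H$. For strings $x,y\in[n]^n$ put $d_w(x,y):=w(\{i\mid x_i\ne y_i\})$. On permutations, $d_w(x,y)=\|xy^{-1}\|_w$. Circuits output each symbol in binary, with invalid encodings read as the symbol $1$.

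We always have $1\le\lambda\le\log|G|$. To see the first inequality, let $w$ be uniform on a nontrivial orbit, and let $N$ be the kernel of the action on it. Fixing points one at a time, we find a subset $B$ of the orbit with pointwise stabilizer $N$ and $|B|\le\log|G:N|$. Every conjugate of $g\notin N$ moves a point of $B$, so averaging gives $|B|\cdot\|g\|_w\ge1$.

\subsection{Entropy and Noise}

For $\varphi\ge0$ on a finite probability space, $\Ent(\varphi):=\E[\varphi\ln\varphi]-\E[\varphi]\ln\E[\varphi]$. If $\varphi$ is a probability density, this is its relative entropy.

\begin{fact}[log-Sobolev inequalities; see \cite{DS96}]\label{fact:lsi}
Let $\bm r$ be uniform on $R_1\times\dots\times R_t$, where $|R_s|\ge2$, and let $\bm r^{(s)}$ be $\bm r$ with coordinate $s$ resampled. Every real function $\varphi$ satisfies
\[
\Ent(\varphi^2)\le\sum_s2\log|R_s|\cdot\E(\varphi(\bm r)-\varphi(\bm r^{(s)}))^2 .
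\]
On $\{0,1\}^m$ we have $\Ent(\varphi^2)\le\frac12\mathcal E(\varphi)$, where $\mathcal E(\varphi):=\sum_j\E(\varphi(\bm u)-\varphi(\bm u\oplus e_j))^2$.
\end{fact}

\begin{fact}[\cite{CIR93}]\label{fact:sdpi}
If any two rows of a Markov kernel are at statistical distance at most $\theta$, then applying the kernel multiplies relative entropy by at most $\theta$.
\end{fact}

\begin{fact}[see \cite{OD14}]\label{fact:cube}
Let $A,B\subseteq\{0,1\}^m$ have densities $\alpha>0$ and $\beta$.
\begin{enumerate}
\item A point of $A$ has, on average, at least $\log(1/\alpha)$ neighbors outside $A$.
\item Let $\bm u$ be uniform, and obtain $\bm u'$ by flipping each bit independently with probability $p<1/2$. Then $\Pr[\bm u\in A,\bm u'\in B]\le(\alpha\beta)^{1/(1+\rho)}$, where $\rho=1-2p$.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{Ros19,HMS23}]\label{fact:switch}
For each $h$ there is $c_h\ge1$ with the following property. Take a single-output circuit of depth $h$ and size at most $S$, where $S\ge2$. Leave each input free independently with probability $q=(c_h\log S)^{1-h}$, and set the others uniformly. For every integer $t\ge1$, the restricted function has decision depth greater than $t$ with probability at most $2^{-t}$.
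\end{fact}

\subsection{Finite Groups}

\begin{theorem}[\cite{Cam81,Mar02}]\label{thm:cameron}
A primitive group $H\le S_n$ either has order $n^{O(\log n)}$, or satisfies $A_m^r\le H\le S_m\wr S_r$ and acts on $r$-tuples of $k$-subsets of $[m]$, where $m\ge5$, $k\le m/2$ and $n=\binom mk^r$.
\end{theorem}

\begin{corollary}\label{cor:factors}
A nonabelian composition factor $T$ of a subgroup of $S_n$ is alternating or has $\log|T|=O(\log^2n)$.
\end{corollary}
\begin{proof}
Induct on $n$. For an intransitive or imprimitive group, each composition factor occurs in a group of smaller degree. For a primitive group apply Theorem~\ref{thm:cameron}. In its second case, a nonabelian factor is $A_m$ or occurs in a subgroup of $S_r$, and $r<n$.
\end{proof}

\begin{theorem}[\cite{LS01}]\label{thm:LS}
If $C$ is a nontrivial conjugacy class of a finite nonabelian simple group $T$, then every element of $T$ is a product of $O(\log|T|/\log|C|)$ elements of $C$.
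\end{theorem}

We also use Schur's theorem that a perfect central extension of $A_m$, for $m\ge8$, has kernel of order at most $2$.

\section{Sampling Uniform Group Elements}

We prove the lower bounds of Theorems~\ref{thm:main} and~\ref{thm:ac0} in Section~\ref{sec:lower}. Sections~\ref{sec:mixers} and~\ref{sec:chains} develop the two ingredients of the upper bounds, which we combine in Section~\ref{sec:upper}. The last two subsections treat primitive groups and quantum samplers.

\subsection{Lower Bounds}\label{sec:lower}

Fix $w$ and $N$ attaining the maximum in Definition~\ref{def:lambda}. Put $\kappa:=\log|G:N|$ and $\delta:=\min_{g\in G\setminus N}\|g\|_w$, so that $\lambda=\kappa\delta$ and $0<\delta\le1$. Distinct cosets of $N$ are at $d_w$-distance at least $\delta$.

Let $f$ be a sampler, and let $\bm u'$ be a copy of the input with each bit flipped independently with probability $p<1/2$. Call an input $u$ \emph{stable} if $d_w(f(u),f(\bm u'))<\delta/2$ with probability at least $1/2$.

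\begin{lemma}\label{lem:noise}
$1-\Delta(f(\bm u),\bm U_G)\le\Pr[\bm u\text{ is not stable}]+4\cdot2^{-2p\kappa}$.
\end{lemma}
\begin{proof}
For a coset $C$, let $\alpha_C$ be the density of stable inputs with $f(u)\in C$. Let $\beta_C$ be the density of inputs with $d_w(f(u),C)<\delta/2$. The latter sets are disjoint, so $\sum_C\beta_C\le1$. Stability and Fact~\ref{fact:cube} give $\alpha_C/2\le(\alpha_C\beta_C)^{1/(1+\rho)}$, whence $\alpha_C^\rho\le4\beta_C$. Therefore
\[
\sum_C\min(\alpha_C,2^{-\kappa})\le\sum_C\alpha_C^\rho\,2^{-(1-\rho)\kappa}\le4\cdot2^{-2p\kappa}.
\]
The lemma follows because $1-\Delta(f(\bm u),\bm U_G)\le\sum_C\min(\Pr[f(\bm u)\in C],2^{-\kappa})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 2]
Take $p=\delta/(4d)$. On any input, each output changes with probability at most $pd$. The expected $d_w$-distance is thus at most $\delta/4$, so every input is stable. Apply Lemma~\ref{lem:noise}.
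\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ac0}, item 2]
Let $q$ be as in Fact~\ref{fact:switch}, and put $d=t\lceil\log n\rceil$. Generate the noise by choosing a set $\bm R$ that contains each input with probability $q$, and flipping each bit of $\bm R$ with probability $\delta/(8d)$. Thus $p=q\delta/(8d)$.

Call $(u,R)$ \emph{bad} if some output bit has decision depth greater than $t$ once the inputs outside $R$ are fixed according to $u$. This has probability at most $n\lceil\log n\rceil2^{-t}$. Given a pair that is not bad, the output moves by at least $\delta/2$ with probability at most $1/4$. So for an unstable $u$, the pair $(u,\bm R)$ is bad with probability more than $1/4$. Lemma~\ref{lem:noise} now gives
\[
1-\Delta(f(\bm u),\bm U_G)\le4n\lceil\log n\rceil2^{-t}+4\cdot2^{-q\lambda/(4d)}.
\]
For small enough $c$, the hypothesis implies $q\lambda/(4d)\ge t$. The right side is then at most $8n^22^{-t}$.
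\end{proof}

\subsection{Mixers}\label{sec:mixers}

\begin{definition}
A \emph{mixer} is a function $\mu\colon G\to\mathbb R_{\ge0}$ such that every $F\colon G\to\mathbb R$ satisfies
\[
\Ent(F^2)\le\sum_{g\in G}\mu(g)\E_{\bm x\sim G}(F(g\bm x)-F(\bm x))^2 .
\]
Its \emph{load} at a point $i$ is $L_i(\mu):=\sum_{g\,:\,i\in\supp(g)}\mu(g)$.
\end{definition}

A log-Sobolev inequality on the input space of a sampler produces a mixer.

\begin{lemma}\label{lem:transfer}
Let $\Omega$ be a finite probability space. Suppose that $c\colon\Omega^2\to\mathbb R_{\ge0}$ satisfies $\Ent(\varphi^2)\le\sum_{u,v}c(u,v)(\varphi(u)-\varphi(v))^2$ for all $\varphi$, and that $f\colon\Omega\to G$ has $\Delta(f(\bm u),\bm U_G)\le1/4$. Then
\[
\mu(g):=2\sum_{u,v\,:\,f(u)f(v)^{-1}=g}c(u,v)
\]
is a mixer. Its loads are $L_i(\mu)=2\sum_{u,v\,:\,f_i(u)\ne f_i(v)}c(u,v)$.
\end{lemma}
\begin{proof}
We may assume $\E F^2=1$. Apply the hypothesis to $\varphi(u)=F(f(u)x)$ and average over $x\in G$. The right side becomes $\frac12\sum_g\mu(g)\E(F(g\bm x)-F(\bm x))^2$. The left side becomes $\Ent(F^2)-\Ent(\Phi)$, where $\Phi(x)=\E F^2(f(\bm u)x)$.

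The density $\Phi$ is the image of the density $F^2$ under the kernel $y\mapsto f(\bm u)^{-1}y$. This kernel preserves the uniform distribution, and each of its rows is within $1/4$ of uniform. Fact~\ref{fact:sdpi} gives $\Ent(\Phi)\le\frac12\Ent(F^2)$, so $\mu$ is a mixer. Finally, $f(u)f(v)^{-1}$ moves $i$ exactly when $f_i(u)\ne f_i(v)$.
\end{proof}

In turn, a mixer produces a network. The use of entropy to analyze hidden coin flips under a public schedule follows Morris~\cite{Mor09}.

\begin{lemma}\label{lem:network}
Suppose that $G$ has a mixer with all loads at most $L$, where $L\ge1$. For every $\eps\in(0,1/2)$, there is a switching network over $G$ with error at most $\eps$, image $G$, depth $O(L\log(n/\eps))$, and $O(nL\log(n/\eps))$ gates.
\end{lemma}
\begin{proof}
Put $\tau=\ln(2n^2/\eps^2)$ and $M=\lceil4nL\tau\rceil$. Draw $M$ gates independently, choosing each $g\ne1$ with probability $\mu(g)/(nL)$ and the identity otherwise. This is possible since $\sum_{g\ne1}\mu(g)\le\sum_iL_i(\mu)\le nL$. A gate moves any given point with probability at most $1/n$.

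\emph{Error.} Add the gates from last to first. Prepending $g$ replaces the density $\pi$ of the output by $\pi'(x)=(\pi(x)+\pi(g^{-1}x))/2$. For $a,b\ge0$ with $a+b>0$, Pinsker's inequality on two points gives
\[
\frac{a\ln a+b\ln b}2-\frac{a+b}2\ln\frac{a+b}2\ \ge\ \frac{(a-b)^2}{4(a+b)}\ \ge\ \frac{(\sqrt a-\sqrt b)^2}4 .
\]
Hence $\Ent(\pi)-\Ent(\pi')\ge\frac14\E(\sqrt{\pi(g\bm x)}-\sqrt{\pi(\bm x)})^2$. As $\mu$ is a mixer, the average of this over the new gate is at least $\Ent(\pi)/(4nL)$.

Initially $\Ent(\pi)=\ln|G|\le n^2$. After $M$ gates its expectation is at most $n^2e^{-\tau}=\eps^2/2$. With probability at least $3/4$ over the gates it is below $2\eps^2$, and then the error is below $\eps$ by Pinsker's inequality.

\emph{Depth.} Put $\ell=\lceil60L\tau\rceil$. Fix a starting point and a list of $\ell$ answers. Follow the point through the random gates, using the next answer whenever a bit is read. Conditioned on the earlier gates, each gate causes a read with probability at most $1/n$. So $\ell$ reads occur with probability at most
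\[
\binom M\ell n^{-\ell}\le\Big(\frac{eM}{n\ell}\Big)^\ell\le4^{-\ell}.
\]
A union bound over the $n2^\ell$ choices shows that the depth is below $\ell$, except with probability $n2^{-\ell}\le1/4$.

Some choice of gates satisfies both conclusions. Its image contains more than half of $G$, so two copies in sequence have image $G$. This at most doubles the depth and does not increase the error.
\end{proof}

\subsection{Chains with Light Transversals}\label{sec:chains}

A \emph{norm} on a finite group is a nonnegative function with $\|1\|=0$ such that
\[
\|xy\|\le\|x\|+\|y\|,\qquad\|y^{-1}xy\|=\|x\|,\qquad\|x^k\|\le\|x\|\quad(k\in\mathbb Z).
\]
It may vanish on nontrivial elements. If $w$ is invariant, then $\|\cdot\|_w$ is a norm on $G$. Norms restrict to subgroups, and pass to quotients by taking the minimum over each coset. Every norm satisfies
\begin{equation}\label{eq:comm}
\|[x,y]\|\le2\min(\|x\|,\|y\|).
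\end{equation}

\begin{definition}
The \emph{cost} of a normed group $H$ is the minimum, over chains $1=H_0<\dots<H_t=H$, of $\sum_s\delta_s\log|H_s:H_{s-1}|$. Here $\delta_s$ is the least number such that each left coset of $H_{s-1}$ in $H_s$ has an element of norm at most $\delta_s$.
\end{definition}

Decreasing the norm cannot increase the cost. Concatenating chains shows that
\begin{equation}\label{eq:ext}
\cost(H)\le\cost(N)+\cost(H/N)\qquad\text{for }N\trianglelefteq H .
\end{equation}
If $A$ is abelian and generated by elements of norm at most $\delta$, then
\begin{equation}\label{eq:ab}
\cost(A)\le\delta\log|A|.
\end{equation}
Indeed, we can adjoin the generators one at a time and use their powers as coset representatives.

We next treat simple groups. Call $A_m$ with $m\ge8$ a \emph{large alternating} group.

\begin{lemma}\label{lem:simple}
Let $T$ be a nonabelian composition factor of a subgroup of $S_n$, equipped with a norm. Suppose that some $y\ne1$ has $\|y\|\le\delta$. Then $\cost(T)=O(\delta\log n\log|T|)$. Moreover, all elements have norm $O(\delta m)$ if $T=A_m$ is large alternating, and $O(\delta\log n)$ otherwise.
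\end{lemma}
\begin{proof}
Let $T=A_m$ with $m\ge8$. Choose a $3$-cycle $z$ that does not commute with $y$. Then $[y,z]\ne1$ has norm at most $2\delta$ and moves at most six points. It lies in a copy of the simple group $A_6$, so some $3$-cycle is a product of $O(1)$ of its conjugates. Hence all $3$-cycles have norm $O(\delta)$. In the chain $1<A_3<\dots<A_m$, every coset is represented by the identity or a $3$-cycle. This gives both claims.

The groups $A_5,A_6,A_7$ have bounded order, so all their elements have norm $O(\delta)$. If $T$ is not alternating, let $C$ be the class of $y$. Since $T$ acts faithfully on $C$, Corollary~\ref{cor:factors} gives $\log|T|=O(\log^2|C|)$, as well as $\log|T|=O(\log^2n)$. Thus $\log|T|/\log|C|=O(\sqrt{\log|T|})=O(\log n)$. By Theorem~\ref{thm:LS}, all elements have norm $O(\delta\log n)$. In these cases the chain $1<T$ has the required cost.
\end{proof}

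Our normal series will have central extensions as its factors. We handle them next.

\begin{lemma}\label{lem:central}
Let $E$ be a normed group generated by elements of norm at most $\delta$, and let $Z$ be a central subgroup. Suppose that $E/Z$ is abelian, or is a direct power of a nonabelian composition factor of a subgroup of $S_n$. Then $\cost(E)=O(\delta\log n\log|E|)$.
\end{lemma}
\begin{proof}
By \eqref{eq:ab}, $\cost(E/E')\le\delta\log|E|$. By \eqref{eq:ext}, it remains to bound $\cost(E')$. If $E/Z$ is abelian, then $E'$ is central and is generated by the commutators of the given generators. So \eqref{eq:comm} and \eqref{eq:ab} give $\cost(E')\le2\delta\log|E|$.

Now let $E/Z=T_1\times\dots\times T_r$. Let $E_i$ be the preimage of $T_i$ in $E$, and put $Q_i=E_i'$ and $Z_i=Q_i\cap Z$. Then $E_i=Q_iZ$, so $Q_i$ is a perfect normal subgroup of $E$ with $Q_i/Z_i\cong T_i$. Since $E=Q_1\cdots Q_rZ$, we have $E'=Q_1\cdots Q_r$. The group $Y:=E'\cap Z$ equals $Z_1\cdots Z_r$, and $E'/Y\cong T_1\times\dots\times T_r$.

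\emph{The quotient $E'/Y$.} Give $T_i$ the quotient norm from $Q_i$. Some generator $x$ of $E$ has a nontrivial component in $T_i$. Choose $q\in Q_i$ whose image does not commute with this component. Then $[x,q]\in Q_i$ is nontrivial in $T_i$ and has norm at most $2\delta$. So Lemma~\ref{lem:simple} applies to every $T_i$. The norm that $E'/Y$ induces on $T_i$ is no larger than this one, so \eqref{eq:ext} gives $\cost(E'/Y)=O(\delta\log n\log|E|)$.

\emph{The subgroup $Y$.} Let $R$ be the largest norm of an element of any $T_i$. For $t\in T_i$ choose a lift $\hat t\in Q_i$ of norm at most $R$. Let $W\le Z_i$ be generated by the elements $\hat s\,\hat t\,(\widehat{st})^{-1}$, each of which has norm at most $3R$. The set $H=\bigcup_t\hat tW$ is closed under multiplication, so it is a subgroup, and $HZ_i=Q_i$. Since $Z_i$ is central, $Q_i=Q_i'=H'\le H$. Comparing orders gives $W=Z_i$.

Thus $Y$ is generated by elements of norm at most $3R$, and $\cost(Y)\le3R\log|Y|$. If the $T_i$ are not large alternating, then $R=O(\delta\log n)$ and we are done. If $T_i\cong A_m$ with $m\ge8$, then $|Y|\le2^r$ by Schur's theorem and $R=O(\delta m)$. In this case $\cost(Y)=O(\delta mr)=O(\delta\log|E|)$.
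\end{proof}

\begin{proposition}\label{prop:generated}
Let $K$ be a normed group whose composition factors are composition factors of a subgroup of $S_n$. If $K$ is generated by elements of norm at most $\delta$, then $\cost(K)=O(\delta\log n\log|K|)$.
\end{proposition}
\begin{proof}
Call a normal subgroup of $K$ \emph{light} if it is generated by elements of norm at most $2\delta$. The group $K$ itself is light. Given a light $N\ne1$, we find a light $N_2<N$ with
\[
\cost(N/N_2)=O(\delta\log n\log|N:N_2|).
\]
Iterating this and applying \eqref{eq:ext} proves the proposition.

Let $N_1$ be maximal among the normal subgroups of $K$ properly contained in $N$. Put
\[
N_2:=\langle\,[x,a]\mid x\in N_1,\ a\in K,\ \|a\|\le\delta\,\rangle\le N_1 .
\]
The displayed generating set is closed under conjugation, so $N_2$ is normal in $K$. It is light by \eqref{eq:comm}. Notice that this bound comes from the original generators of $K$, so it does not deteriorate as we iterate.

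Modulo $N_2$, the group $N_1$ commutes with a generating set of $K$. Hence $N_1/N_2$ is central in $N/N_2$. The quotient $N/N_1$ is a minimal normal subgroup of $K/N_1$, so it is abelian or a direct power of a nonabelian simple group. Lemma~\ref{lem:central} therefore applies to $N/N_2$, with $2\delta$ in place of $\delta$.
\end{proof}

\begin{corollary}\label{cor:cost}
For every invariant weight $w$, the cost of $G$ under $\|\cdot\|_w$ is $O(\lambda\log^2n)$.
\end{corollary}
\begin{proof}
Start with $K_0=1$. While $K_{j-1}\ne G$, choose $a_j\in G\setminus K_{j-1}$ of least norm, and let $K_j$ be generated by $K_{j-1}$ and all conjugates of $a_j$. Each $K_j$ is normal. Put $x_j=\log|G:K_j|$.

By Definition~\ref{def:lambda}, $\|a_j\|_w\le\lambda/x_{j-1}$. Applying Proposition~\ref{prop:generated} to each $K_j/K_{j-1}$ gives
\[
\cost(G)\le O(\lambda\log n)\sum_j\frac{x_{j-1}-x_j}{x_{j-1}} .
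\]
The last term of the sum is $1$, and every other term is at most $\ln(x_{j-1}/x_j)$. All nonzero $x_j$ are at least $1$, so the sum is at most $1+\ln\log|G|=O(\log n)$.
\end{proof}

\subsection{Upper Bounds}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 1]
By Lemma~\ref{lem:network}, it suffices to find a mixer with all loads $O(\lambda\log^2n)$.

\emph{Invariant weights.} Fix an invariant $w$ and a chain attaining $\cost(G)$. Let $R_s$ be a left transversal of $H_{s-1}$ in $H_s$ whose elements have norm at most $\delta_s$. As in the subgroup algorithm of~\cite{DS87}, the map $f(r)=r_t\cdots r_1$ is a bijection from $R_1\times\dots\times R_t$ to $G$. Resampling coordinate $s$ multiplies $f$ on the left by a conjugate of $r_s'r_s^{-1}$, which has norm at most $2\delta_s$. Fact~\ref{fact:lsi} and Lemma~\ref{lem:transfer} therefore give a mixer $\mu$ with
\[
\sum_iw(i)L_i(\mu)=\sum_g\mu(g)\|g\|_w\le8\cost(G)\le B.
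\]
Here $B=O(\lambda\log^2n)$ does not depend on $w$, by Corollary~\ref{cor:cost}.

\emph{Arbitrary weights.} The image of a mixer under conjugation by $y\in G$ is a mixer, as one sees by replacing $F(x)$ with $F(y^{-1}x)$. A convex combination of mixers is also a mixer. Given any weight $w$, let $\bar w$ be its average under $G$. Take the mixer constructed above for $\bar w$, and let $\bar\mu$ be the average of its conjugates. Then $\sum_iw(i)L_i(\bar\mu)\le B$.

\emph{All points at once.} The load vectors of mixers form a convex subset of $\mathbb R^n$. If it were disjoint from $(-\infty,B+1)^n$, a separating hyperplane would give a weight $w$ with $\sum_iw(i)L_i(\mu)\ge B+1$ for every mixer. We have just ruled this out. Hence some mixer has all loads below $B+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ac0}, item 1]
Take the network above with error at most $\min(1/n,1/3)$. It has $n^{O(1)}$ gates and depth $D=O(\lambda\log^3n)$. Following a point is a deterministic process whose state consists of the current point and the next gate that moves it. There are $n^{O(1)}$ states, each step reads one bit, and a terminal state is reached within $D$ steps. We let terminal states stay fixed.

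We now use the standard divide-and-conquer simulation. Put $k=\lceil D^{1/(h-1)}\rceil$, and let $P_j(a,b)$ assert that $k^j$ steps lead from state $a$ to state $b$. We claim that $P_j$ has circuits of depth $j+1$ and size $n^{O(k)}$, with either type of top gate.

The predicate $P_1$ is a decision tree of depth $k$. The predicate $P_{j+1}(a,b)$ is an OR, over lists of intermediate states, of an AND of $k$ predicates $P_j$. Merging adjacent AND layers gives depth $j+2$ with an OR on top. For the other form use $P_{j+1}(a,b)=\bigwedge_{b'\ne b}\neg P_{j+1}(a,b')$. Finally, each output bit is an OR of predicates $P_{h-1}$, so it has depth $h$. The total size is $n^{O(k)}=\exp(O(\lambda^{1/(h-1)}\log^4n))$.
\end{proof}

\subsection{Primitive Groups}

\begin{proposition}\label{prop:primitive}
If $G$ is primitive, then $\lambda(G)=O(\log^2n)$.
\end{proposition}
\begin{proof}
Since $\lambda\le\log|G|$, we may assume the second case of Theorem~\ref{thm:cameron}. Then $kr\le\log n$, and the only invariant weight is uniform. If $N$ contains $A_m^r$, then $\log|G:N|\le r+r\log r=O(\log^2n)$. Otherwise $N$ misses a $3$-cycle in one of the factors, and this element has norm at most $3k/m$. The resulting product is at most $(3k/m)(rm\log m+r\log r)=O(\log^2n)$.
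\end{proof}

\subsection{Quantum Samplers}

A quantum sampler applies a unitary circuit $U$ to any number of qubits in state $|0\rangle$ and measures in the standard basis. Output $i$ is a function of the outcomes on a fixed set of qubits. Its \emph{light cone} is the set of input qubits with a path to that set. The next bound is in the spirit of those of Anshu and Nirkhe~\cite{AN22} for code states.

\begin{proposition}\label{prop:quantum}
If a quantum sampler for $\bm U_G$ has error $1-\eta$ and light cones of size at most $\ell$, where $\ell\ge1$, then
\[
\eta\le2^{1-\lambda/4}+8\ell\log(n\ell+1)/\lambda .
\]
\end{proposition}
\begin{proof}
Take $w,N,\kappa,\delta$ as in Section~\ref{sec:lower}. Let $\psi=U|0\rangle$, and let $\bm X$ be the output. For a coset $C$ put $\varphi_C(x)=\max(0,1-2d_w(x,C)/\delta)$. These functions have disjoint supports and are $(2/\delta)$-Lipschitz with values in $[0,1]$. Hence
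\begin{equation}\label{eq:lip}
\sum_C(\varphi_C(x)-\varphi_C(y))^2\le4d_w(x,y)/\delta .
\end{equation}
Viewing $\varphi_C$ as a diagonal operator, put $v_C=\varphi_C\psi$. These vectors are orthogonal, and $\Pr[\bm X\in C]\le\|v_C\|^2$. Call $C$ \emph{small} if $\|v_C\|^2\le2^{-\kappa/2}$. As $\sum_C\|v_C\|^2\le1$, at most $2^{\kappa/2}$ cosets are not small. It follows that $\sum_{C\text{ small}}\|v_C\|^2\ge\eta-2^{-\kappa/2}$.

For an input qubit $j$, let $\Pi_j=U|1\rangle\langle1|_jU^\dagger$, and let $B_j$ be the set of outputs whose light cone contains $j$. The projection $\Pi_j$ annihilates $\psi$ and commutes with every function of the outputs outside $B_j$. We may therefore subtract from $\varphi_C$ its conditional expectation given those outputs. This yields
\[
\|\Pi_jv_C\|^2\le\tfrac12\E(\varphi_C(\bm X)-\varphi_C(\bm X'))^2,
\]
where $\bm X'$ is $\bm X$ with the outputs in $B_j$ conditionally resampled. For $H=\sum_j\Pi_j$, inequality \eqref{eq:lip} gives
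\[
\sum_C\langle v_C,Hv_C\rangle\le\sum_j2w(B_j)/\delta\le2\ell/\delta .
\]

All $v_C$ lie in the common kernel of the $\Pi_j$ with $B_j=\emptyset$, and there are at most $n\ell$ other indices $j$. Within this kernel, the eigenvectors of $H$ with eigenvalue at most $s$ span a space of dimension at most $(n\ell+1)^s$. Split each small $v_C$ into its projections on this space and on the orthogonal complement. By orthogonality of the $v_C$ and Markov's inequality,
\[
\eta-2^{-\kappa/2}\le2^{-\kappa/2}(n\ell+1)^s+2\ell/(\delta s).
\]
Take $s=\kappa/(4\log(n\ell+1))$, and recall that $\kappa\ge\lambda$.
\end{proof}

Suppose, for instance, that a circuit of two-qubit gates and depth $h\le\log n$ samples a linear code $V$ with error $1/3$. Then $\lambda(V)=O(2^h\log n)$, and Theorem~\ref{thm:cert} gives $\sigma(V)=O(2^h\log^2n)$. So fan-in-two XOR gates sample $V$ exactly in depth $h+O(\log\log n)$.

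\section{Local Certificates}

In this section we prove Theorem~\ref{thm:cert}, first for general groups and then for codes.

\subsection{General Groups}

\begin{proof}[Proof of Theorem~\ref{thm:cert}, item 1]
The upper bound is Theorem~\ref{thm:main} with $\eps=1/3$. For the lower bound, let $f$ have image $G$ and decision depth $d$, and take $w,N,\kappa,\delta$ as in Section~\ref{sec:lower}.

The preimages of the $2^\kappa$ cosets are nonempty and partition the cube. One of them has density at most $2^{-\kappa}$. By Fact~\ref{fact:cube}, it contains an input $u$ with at least $\kappa$ neighbors mapped to other cosets. Hence
\[
\sum_jd_w(f(u),f(u\oplus e_j))\ge\kappa\delta=\lambda .
\]
At $u$, each output is sensitive to at most $d$ bits, so the left side is at most $d$.
\end{proof}

\subsection{Linear Codes}

\begin{proof}[Proof of Theorem~\ref{thm:cert}, item 2]
Let $k=\dim V$. A basis attaining $\sigma(V)$ defines a $\sigma(V)$-local proof system. By item 1, this also gives $\lambda(V)\le\sigma(V)$.

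Conversely, let $f\colon\{0,1\}^m\to\mathbb F_2^n$ be $d$-local with image $V$. Let $V_j\le V$ be spanned by all differences $f(u)+f(u\oplus e_j)$. Its vectors are supported on the outputs that depend on input $j$. For $J\subseteq[m]$, put $W=\sum_{j\notin J}V_j$. The map $f\bmod W$ depends only on the bits in $J$ and is onto $V/W$. Therefore $\dim W+|J|\ge k$.

By Rado's theorem on independent transversals, in its defect form~\cite{Rad42,Per69}, these inequalities imply that $V$ has a basis with at most one vector chosen from each $V_j$. Each coordinate is nonzero in at most $d$ of these vectors, so $\sigma(V)\le d$.

It remains to prove $\sigma(V)=O(\lambda\log n)$, where $\lambda=\lambda(V)$. For any weight on the coordinates, the greedy basis has total weight at most $\sum_{s=1}^k\lambda/s\le\lambda(1+\ln k)$. By minimax, there is a distribution over bases under which each coordinate is used at most $\lambda(1+\ln k)$ times in expectation.

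We finish as in~\cite{Kna26}. Swap rounding~\cite{CVZ10} turns a distribution over the bases of a matroid into one with the same marginals, under which the size of the intersection with any fixed set obeys the Chernoff upper tail bound. A union bound over the $n$ coordinates gives a basis that uses each of them $O(\lambda\log n)$ times.
\end{proof}

\section{Switching Networks from Arbitrary Samplers}

We would like to apply Lemma~\ref{lem:transfer} to the cube. The obstacle is that the sampler may output strings outside $G$. We eliminate the corresponding inputs, as one eliminates nodes of an electrical network.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $f$ be the sampler, and let $A=f^{-1}(G)$, which has density $\alpha\ge3/4$. Conditioning on $A$ only increases the probability of each element of $G$. So the restriction of $f$ to $A$, under the uniform distribution on $A$, still has error at most $1/4$.

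There are coefficients $c(u,v)\ge0$ such that every $\varphi\colon A\to\mathbb R$ satisfies
\begin{equation}\label{eq:kron}
\min\{\mathcal E(\tilde\varphi)\mid\tilde\varphi\text{ extends }\varphi\text{ to the cube}\}=\sum_{u,v\in A}c(u,v)(\varphi(u)-\varphi(v))^2 .
\end{equation}
To see this, minimize over the values outside $A$ one at a time, using the identity
\[
\min_z\sum_ac_a(z-z_a)^2=\sum_{a<b}\frac{c_ac_b}{\sum_ec_e}(z_a-z_b)^2 .
\]

Let $\tilde\varphi$ attain the minimum in \eqref{eq:kron}. The chain rule for entropy and Fact~\ref{fact:lsi} give
\[
\alpha\Ent_A(\varphi^2)\le\Ent(\tilde\varphi^2)\le\tfrac12\mathcal E(\tilde\varphi).
\]
Since $\alpha\ge1/2$, the hypothesis of Lemma~\ref{lem:transfer} holds on $A$ with the coefficients $c$. Let $\mu$ be the resulting mixer.

For a point $i$ and a symbol $a$, let $\chi_{i,a}$ be the indicator of $f_i(u)=a$ on the whole cube. It extends its own restriction to $A$, so \eqref{eq:kron} yields
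\[
L_i(\mu)=\sum_a\sum_{u,v\in A}c(u,v)(\chi_{i,a}(u)-\chi_{i,a}(v))^2\le\sum_a\mathcal E(\chi_{i,a})\le2I .
\]
Lemma~\ref{lem:network} with $L=2I+1$ completes the proof.
\end{proof}

\end{document}
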